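\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{re}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title{Long time kernel asymptotics for rough differential equations with periodic coefficients
\footnote{{\bf Mathematics Subject Classification:} 60L20, 60G22, 60F05, 60H10.
{\bf Keywords:} fractional Brownian motion, H\"ormander's condition, long time asymptotics, local limit theorem, homogenization.}}
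\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We determine the long time behaviour of the density of the solution of a differential equation on $\R^n$ driven by fractional Brownian motion with Hurst parameter $H\in(1/4,1)$, $H\ne1/2$, for all periodic bracket generating vector fields. After centring and rescaling, the density is uniformly close, with all derivatives, to the product of a smooth profile and a periodic function. If $H<1/2$, the profile is Gaussian and the kernel decays like $t^{-bH-(n-b)/2}$, where the integer $b$ is read off from the vector fields and vanishes as soon as their brackets span at one point. If $H>1/2$, the scales are determined by the response of the effective velocity to a constant force, and the profile can be non-Gaussian exactly when $H>3/4$.

\section{Introduction}

Let $V_0,\ldots,V_d$ be smooth $\Z^n$-periodic vector fields on $\R^n$ and consider
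\begin{equation}\label{rde}
dy_t=\sum_{i=1}^dV_i(y_t)\,dw^i_t+V_0(y_t)\,dt,\qquad y_0=a .
\end{equation}
If $w$ is Brownian motion, the density $p(t,a,a')$ of $y_t$ is a heat kernel, and both ends of the time axis are well understood. As $t\searrow0$ one has expansions such as Watanabe's \cite{wa}. As $t\to\infty$ the kernel looks like a Gaussian of width $\sqrt t$ multiplied by a periodic function. This is the pointwise form of periodic homogenization; see \cite{blp,no,ks,al}.

Now let $w$ be fractional Brownian motion (fBm) with Hurst parameter $H$. Much work has gone into building a heat kernel theory in this case. Short time expansions were obtained by Baudoin and Ouyang \cite{bo}, Inahama \cite{in}, and Inahama and Naganuma \cite{inn}. Varadhan estimates and sharp local bounds are in \cite{boz,got}, and tails at a fixed time, also for periodic coefficients, are studied in \cite{bgw}. All of this concerns bounded times. Self-similarity turns short time into small noise, but it turns long time into large noise. Moreover, there is no Chapman--Kolmogorov equation to iterate and no generator with which to pose a cell problem.

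The long time results in the literature are of a different kind. Dissipative equations are ergodic \cite{ha,hp,dpt}. Averaging and homogenization theorems hold when the fast variable is a Markov process or an explicit Gaussian process \cite{hl,gl}. The work closest to ours is by Komorowski, Novikov and Ryzhik \cite{knr}, who proved a diffusive limit in law for periodic shear flows with additive noise and $H<1/2$. In that case the solution is an explicit functional of $w$. For general periodic coefficients, as far as we know, even the order of magnitude of $p(t,a,a')$ was unknown.

In this paper we find the exact long time asymptotics of the kernel for every $H>1/4$, assuming only that $V_1,\ldots,V_d$ are bracket generating. The answer has the form
\[
p(t,a,a')\approx\frac1{\det D_t}\,g\bigl(D_t^{-1}(a'-a-vt)\bigr)\,\rho(a').
\]
The scaling matrix $D_t$ is in general not $t^H$. For $H<1/2$ the solution spreads faster than the noise, at the rate $\sqrt t$, except in directions where an exact identity ties it to $w$. For $H>1/2$ a finite ladder of scales between $t^H$ and $\sqrt t$ may appear.

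The main device is to split independent local Gaussian components off the noise. We do this at a microscopic scale, at scale one, and at a mesoscopic scale adapted to the Fourier frequency. Several ideas are borrowed: Nummelin's splitting of Markov kernels \cite{nu}, the extraction of a Bernoulli part \cite{dmc}, the expansion of long memory sums according to derivatives of a shifted mean, due to Ho and Hsing \cite{hh}, and the Gaussian decoupling inequality in the form of \cite{cdp}.

Section 2 contains the two main theorems. Sections 3 and 4 collect deterministic and Gaussian lemmas. In Section 5 we construct renewals for the solution. In Section 6 we expand it and obtain convergence in law. In Section 7 we identify the directions of zero diffusivity for $H<1/2$. The main theorems are proved in Section 8. Section 9 gives examples and a comparison with \cite{knr}.

\section{Setting and main results}

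\subsection{Setting}

Let $(w_t)_{t\in\R}$ be $d$-dimensional fBm with $H\in(1/4,1)$, $H\ne1/2$, and put
\[
\beta=2-2H,\qquad H_*=H\wedge\tfrac12,\qquad\gamma=2H\wedge(2-2H).
\]
Equation (\ref{rde}) is understood in the rough path sense, which is Young's sense if $H>1/2$. The fields $V_i$ are smooth and $\Z^n$-periodic. The fractional part $\{x\}\in[0,1)^n$ of $x\in\R^n$ is also regarded as a point of the torus. Positive constants $c,C$ do not depend on $a$ or on time, and $O(t^{-\infty})$ means $O(t^{-k})$ for every $k$.

\subsection{Assumption}

The following condition is in force throughout the paper.

\medskip\noindent
{\bf (A):} The Lie algebra generated by $V_1,\ldots,V_d$ spans $\R^n$ at every point.

\medskip\noindent
Then $y_t$ has a smooth density $p(t,a,\cdot)$; see \cite{chlt}, or Proposition \ref{high} below.

\subsection{Scaling matrices}

For $u\in\R^d$ let $y^u$ solve (\ref{rde}) with $V_0$ replaced by $V_0+\sum u_iV_i$. We show in Section 5 that the effective velocity
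\[
v(u)=\lim_{t\to\infty}t^{-1}\E[y^u_t]
\]
exists, does not depend on $a$, and is real analytic in $u$ if $H>1/2$. We write $v=v(0)$.

\medskip\noindent{\bf The case $H<1/2$.}
Call $\ell\in\R^n$ {\it flat} if there is a smooth function $f$ such that $f(x)-\ell\cdot x$ is periodic and $V_0f,\ldots,V_df$ are all constant. In that case the chain rule gives
\begin{equation}\label{flat}
\ell\cdot(y_t-a)=\sum_{i=1}^d(V_if)\,w^i_t+(V_0f)\,t+O(1).
\end{equation}
Flat vectors form a subspace $E_\flat$. With $\Pi_\flat$ the orthogonal projection onto it, set
\[
D_t=t^H\,\Pi_\flat+t^{1/2}({\rm Id}-\Pi_\flat).
\]

\noindent{\bf The case $H>1/2$.}
Let $m=\lfloor1/\beta\rfloor\ge1$ and let $v(u)=v+P_1(u)+P_2(u)+\cdots$ be the Taylor expansion into homogeneous polynomials. Put $N_0=\R^n$ and $N_q=\{\ell\in N_{q-1}\mid\ell\cdot P_q\equiv0\}$. Let $\Pi_q$ $(1\le q\le m)$ be the orthogonal projection onto $N_{q-1}\ominus N_q$, and $\Pi_\infty$ the one onto $N_m$. For $t\ge1$ set
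\[
D_t=\sum_{q=1}^ms_q(t)\,\Pi_q+t^{1/2}\,\Pi_\infty,\qquad
s_q(t)=\begin{cases}t^{1-q(1-H)}&(q\beta<1),\\ \sqrt{t(1+\log t)}&(q\beta=1).\end{cases}
\]
In particular $D_t=t^H{\rm Id}$ if the mobility matrix $\nabla v(0)$ has rank $n$.

For a homogeneous polynomial $P$ of degree $q$ and a centred Gaussian vector $X$, let $\wick{P(X)}$ be the projection of $P(X)$ onto the $q$th Wiener chaos. If $q\beta<1$, the $L^2$-limit
\begin{equation}\label{herm}
\int_0^t\wick{P(\dot w_s)}\,ds=\lim_{N\to\infty}\frac1N\sum_{0\le k<Nt}\wick{P\bigl(N(w_{(k+1)/N}-w_{k/N})\bigr)}
\end{equation}
exists. It is a Hermite process of order $q$ \cite{dm,ta}, equal to $P(w_t)$ when $q=1$.

\subsection{Statement of the main results}

Let $g$ be a probability density of Schwartz class. We say that {\it the kernel has profile $g$} if there is a smooth, strictly positive, periodic function $\rho$ of mean one such that, for all $j,k\ge0$,
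\begin{equation}\label{main}
\lim_{t\to\infty}\ \sup_{a,a'\in\R^n}(1+|x|)^k\,\Bigl|\nabla^j_{a'}\bigl\{\det D_t\cdot p(t,a,a')-g(x)\rho(a')\bigr\}\Bigr|=0,
\end{equation}
where $x=D_t^{-1}(a'-a-vt)$.

\begin{tm}\label{thm1}
Assume {\bf (A)} and $1/4<H<1/2$. Then the kernel has a profile, which is a non-degenerate centred Gaussian density.
\end{tm}

\begin{tm}\label{thm2}
Assume {\bf (A)} and $1/2<H<1$. Then the kernel has a profile, which is the density of
\[
\sum_{q\beta<1}\Pi_q\int_0^1\wick{P_q(\dot w_s)}\,ds+\Gamma .
\]
Here $\Gamma$ is independent of $w$ and is a non-degenerate centred Gaussian vector in the kernel of $\sum_{q\beta<1}\Pi_q$.
\end{tm}

\begin{re}\rm
(i) In all cases $\sup_{a'}p(t,a,a')\asymp1/\det D_t$ for large $t$. If $H<1/2$, $v=0$ and $b=\dim E_\flat$, then
\[
p(t,a,a)\sim g(0)\rho(a)\,t^{-bH-(n-b)/2}.
\]
(ii) The profile is Gaussian whenever $H\le3/4$. For every $H>3/4$ there are examples in which it is not; see Section 9.

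\noindent
(iii) The function $\rho$ is the limiting density of $\{y_t\}$. We also obtain an invariance principle (Proposition \ref{weak}). We do not obtain a rate in (\ref{main}).
\end{re}

\subsection{Outline of proof}

We write $w=U+\sum_k\eta_ke(\cdot-k)$, where the $\eta_k$ are independent Gaussian vectors, independent of $U$. Given $U$, the sequence $(y_k)$ is a Markov chain, and it forgets its position on the torus at certain renewal times. If $H>1/2$, this can be done at every integer $k$. If $H<1/2$, the spectral density of the noise vanishes at the origin, and only about $t^{2H}$ integers in $[0,t]$ can be used. In both cases the renewals show that $y$ is a sum of Wick polynomials of the noise and a martingale, up to a small error.

The main task is then to bound $\E[e^{i\theta\cdot y_t}]$ integrably. Write $\theta=2\pi z+\vt$ with $z\in\Z^n$. Decay in $z$ comes from the last instants before $t$. Each renewal contributes a fair coin toss, which gives decay for $|\vt|\gg t^{-H_*}$. This does not reach the true width $D_t$ of the kernel. For smaller $\vt$ we cut $[0,t]$ into windows on which $\vt\cdot y$ fluctuates by a fixed small amount, and split the noise again in each window. Renewals near the ends of the windows make their contributions conditionally independent. For $H<1/2$ the windows have length at least about $t^{2H}$, while renewals are about $t^{1-2H}$ apart, so the condition $H>1/4$ is used here a second time.

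\section{Basic properties of the equation and controllability}

Fix $\alpha\in(1/4,H)$ close to $H$. Let $\Omega$ be the space of geometric rough paths on $[0,1]$ with the $1/\alpha$-variation topology and homogeneous norm $\|\omega\|$. We write $\omega+h$ for translation by a Lipschitz path $h$. Let $\Phi(x,\omega)$ be the solution at time $1$ of (\ref{rde}) driven by $\omega$ from $x$, and $J_s$ its Jacobian process. Let $\cC$ be the space of smooth paths $h$ with $h_0=0$ and $\dot h$ compactly supported in $(0,1)$. For a finite family $e=(e_1,\ldots,e_l)$ in $\cC$ and $\eta\in\R^l$, put $\eta e=\sum\eta_je_j$. We use the following facts from \cite[Chapters 9--11, 15]{fv}.

\medskip\noindent
{\bf (R1)} The map $(x,\eta)\mapsto\Phi(x,\omega+\eta e)$ is smooth. It and its derivatives are continuous in $(x,\eta,\omega)$. Its derivatives and $J^{-1}$ are bounded when $\eta$, $\|\omega\|$ and the $C^k$-norms of the fields are bounded. The derivative in the direction $k\in\cC$ is
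\begin{equation}\label{der}
\partial_k\Phi(x,\omega)=J_1\sum_{i=1}^d\int_0^1J_s^{-1}V_i(y_s)\,dk^i_s .
\end{equation}
{\bf (R2)} $\sup_{s\le1}|y_s-x|\le C(1+\|\omega\|)^{1/\alpha}$.

\noindent
{\bf (R3)} The lift of $w$ is the limit of its piecewise linear approximations. Its norm has a Gaussian tail and its law has full support in $\Omega$.

\medskip
By (R2) and (R3), the oscillation of a solution over a unit time interval is bounded in every $L^p$, uniformly in the starting point and time. We use this without further mention. We call $h\in\cC$ {\it regular at $x$} if $k\mapsto\partial_k\Phi(x,h)$ maps $\cC$ onto $\R^n$.

\begin{lm}\label{chow}
For all $x,x'$ there is $h\in\cC$, regular at $x$, with $\Phi(x,h)=x'$.
\end{lm}

\begin{proof}
If $V_0=0$, the usual proof of the Chow--Rashevskii theorem \cite[Section 3.2]{abb} provides a piecewise linear regular control. It remains regular when followed by a control leading to $x'$. By the implicit function theorem it can be perturbed into $\cC$ without moving the end point.

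In general, take such a driftless control $h$ from $x$ to $\exp(-V_0)(x')$, and $n$ directions $e$ which show its regularity. Run $h+\eta e$ during $[0,\ve]$ and keep the control constant afterwards. The end point is $\exp((1-\ve)V_0)$ applied to the time-one solution with control $h+\eta e$ and drift $\ve V_0$. It equals $x'$ at $(\ve,\eta)=(0,0)$, and we can solve for $\eta$ when $\ve>0$ is small.
\end{proof}

We record a consequence of (R1) and the implicit function theorem.

\medskip\noindent
{\bf (R4)} Let $\eta_0$ be a regular point of $\eta\mapsto\Phi(x_0,\omega_0+\eta e)$, with image $x_0'$, and let $A$ be a neighbourhood of $\eta_0$. There are $c>0$ and a neighbourhood $A'$ of $x'_0$ with the following properties for all $(x,\omega)$ near $(x_0,\omega_0)$. Every point of $A'$ has a regular preimage in $A$ under $\eta\mapsto\Phi(x,\omega+\eta e)$. The image of the standard Gaussian measure restricted to $A$ dominates $c$ times Lebesgue measure on $A'$.

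\begin{lm}\label{minor}
There are a finite family $e$ in $\cC$ and a non-empty open set $O\subset\Omega$, invariant under all translations by $\eta e$, such that for $\omega\in O$ and standard Gaussian $\eta$,
\begin{equation}\label{doe}
\PP\bigl(\Phi(x,\omega+\eta e)\in\cdot\,\bigr)\ge\delta_0\cdot{\rm Unif}\bigl([0,2)^n\bigr)\qquad(x\in[0,1]^n),
\end{equation}
with $\delta_0\in(0,1)$ locally uniform in $\omega$. The same is true for any positive multiple of $e$.
\end{lm}

\begin{proof}
Let $O$ be the set of $\omega$ such that, for every $x\in[0,1]^n$, every $x'\in[0,2]^n$ has a regular preimage under $\eta\mapsto\Phi(x,\omega+\eta e)$. By Lemma \ref{chow}, (R4) and compactness, $e$ can be chosen so that $0\in O$. Invariance is clear. Openness and (\ref{doe}) follow from (R4) and a finite covering of $[0,1]^n\times[0,2]^n$.
\end{proof}

Let $\Phi^\tau$ be defined like $\Phi$, with the fields $\tau V_0,\tau^HV_1,\ldots,\tau^HV_d$. It describes the solution over a time interval of length $\tau$.

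\begin{lm}\label{micro}
There are a non-empty bounded open set $O'\subset\Omega$, a linearly independent finite family $e'$ in $\cC$, and $\kappa>0$ such that
\[
\max_j|\ell\cdot\partial_{e'_j}\Phi^\tau(x,\omega)|\ge c\,\tau^\kappa
\]
for all small $\tau$, all $x$, all $\omega\in O'$ and all unit vectors $\ell$.
\end{lm}

\begin{proof}
Put $\omega^0_s=s$, $\tau_0=\tau$ and $\tau_i=\tau^H$ for $i\ge1$. For any smooth field $V$ we have $d(J^{-1}V(y))=\sum_{j=0}^d\tau_jJ^{-1}[V_j,V](y)\,d\omega^j$. Hence the Euler estimate \cite[Chapter 10]{fv} gives, for $k\ge4$ and uniformly for bounded $\omega$,
\[
J_s^{-1}V_i(y_s)=\sum_{|{\bf j}|<k}\tau_{\bf j}\,V_{{\bf j},i}(x)\,S^{\bf j}_s(\omega)+O(\tau^{kH}).
\]
Here ${\bf j}$ runs over words in $0,\ldots,d$, $\tau_{\bf j}$ is the product of the $\tau_j$, $V_{{\bf j},i}$ is the corresponding iterated bracket, and $S^{\bf j}_s$ is the iterated integral over $[0,s]$. By (A) and compactness, for $k$ large we have $\max_{{\bf j},i}\tau_{\bf j}|\ell\cdot V_{{\bf j},i}(x)|\ge c\tau^{(k-1)H}$.

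There is a Lipschitz path $\bar\omega$ for which the functions $S^{\bf j}_\cdot$, $|{\bf j}|<k$, are linearly independent. To see this, choose a path on some interval $[0,L]$ for which the span of $\{S_s\}_{s\le L}$ in the truncated tensor algebra has maximal dimension. Extending the path does not increase the span, so it contains $S_L\otimes\exp(t_1u_1)\otimes\cdots\otimes\exp(t_ju_j)$ for all $t_i\ge0$ and $u_i\in\{1\}\times\R^d$. Differentiating, we see that it contains all $S_L\otimes u_1\otimes\cdots\otimes u_j$. Since $S_L$ is invertible, it is the whole algebra. Rescaling time to $[0,1]$ multiplies each $S^{\bf j}$ by a non-zero constant.

Choose $\psi_{\bf j}\in C_c^\infty(0,1)$ so that the matrix $(\int S^{\bf j}_s\psi_{{\bf j}'}(s)ds)$ is invertible at $\bar\omega$. Its inverse is bounded on a neighbourhood $O'$. Take for $e'$ the primitives of the $\psi_{\bf j}$ in each coordinate direction. Then (\ref{der}) gives the claim with $\kappa=kH$.
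\end{proof}

\section{Preliminaries from Gaussian analysis}

We use two standard facts \cite{ja}. On the $q$th chaos, $\|\cdot\|_p\le(p-1)^{q/2}\|\cdot\|_2$ for $p\ge2$. Conditional expectation given a Gaussian subspace acts on the kernels of the $q$th chaos as $T^{\otimes q}$, where $T$ is the orthogonal projection. In particular, the correlation between functions of two Gaussian subspaces is at most the maximal correlation between their elements.

For an $\R^d$-valued step function $f$ write $w(f)=\int f\cdot dw$, and similarly for other processes. Put $\la f,g\ra=\E[w(f)w(g)]$, so that $\|f\|^2=c_H\int|\hat f(\xi)|^2|\xi|^{1-2H}d\xi$. Then
\begin{equation}\label{dual}
\Bigl|\int f\cdot\psi\,ds\Bigr|\le C\|f\|\,\|\psi\|_*,\qquad\|\psi\|_*^2=\int|\hat\psi(\xi)|^2|\xi|^{2H-1}d\xi .
\end{equation}
The norm $\|\psi\|_*$ is finite on $C^1_c$. By extending $\psi$ and scaling, if $f$ is supported in an interval $I$ of length $r$,
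\begin{equation}\label{loc}
\Bigl|\int f\cdot\psi\,ds\Bigr|\le Cr^{1-H}\|f\|\sup_I\,(|\psi|+r|\psi'|).
\end{equation}

\begin{lm}\label{cov}
Let $f$ be supported in an interval $I$ of length $r$, and let $L\ge r$.

\noindent{\rm(i)} If $g$ is supported in an interval of length $r$ at distance $L$ from $I$, then $|\la f,g\ra|\le C(r/L)^\beta\|f\|\|g\|$. The same bound holds for $\iint f(s)\cdot g(s')\,{\mathcal K}(s,s')\,dsds'$ if $|\nabla^j{\mathcal K}|\le C|s-s'|^{-\beta-j}$ for $j\le2$.

\noindent{\rm(ii)} For $g$ supported in a half-line at distance $L$ from $I$, there is $b(g)\in\R^d$, linear in $g$, with $|b(g)|\le CL^{H-1}\|g\|$ and
\[
\Bigl|\la f,g\ra-b(g)\cdot\int f\,ds\Bigr|\le C(r/L)^{2-H}\|f\|\|g\|.
\]
\end{lm}

\begin{proof}
For disjoint supports, $\la f,g\ra$ has the kernel $H(2H-1)|s-s'|^{-\beta}$. Two applications of (\ref{loc}) give (i). In (ii) we may take the half-line to be $(-\infty,0]$. The Mandelbrot--Van Ness representation by a Brownian motion $B$ gives $w(g)=\int_{-\infty}^0\tilde g\cdot dB$ and $\la f,g\ra=\int f\cdot\psi$, where $\psi(s)$ is a constant multiple of $\int_{-\infty}^0(s-s')^{H-3/2}\tilde g(s')ds'$. By the Cauchy--Schwarz inequality, $|\psi^{(j)}(s)|\le Cs^{H-1-j}\|g\|$. Put $b(g)=\psi(L)$ and apply (\ref{loc}) to $\psi-\psi(L)$.
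\end{proof}

\begin{lm}\label{dec}
Let $U$ be a centred Gaussian process with $\frac14\|f\|^2\le\E[U(f)^2]\le\|f\|^2$. Let $I_1,\ldots,I_\nu$ be intervals of equal length with disjoint interiors. Let $G_j\in[0,1]$ be a function of the increments of $U$ on $I_j$ and of a family $\zeta^j$ of Gaussian variables, where $U,\zeta^1,\ldots,\zeta^\nu$ are independent. Then
\[
\E\Bigl[\prod_jG_j\Bigr]\le\prod_j\|G_j\|_\Lambda,\qquad\Lambda=C\nu^{1-(\beta\wedge1)}\ge1 .
\]
In particular, if $\E[G_j]\le1-c$ for all $j$, the left side is at most $\exp(-c\,\nu^{\beta\wedge1}/C)$.
\end{lm}

\begin{proof}
Theorem 1 of \cite{cdp} states that $\E\prod G_j(X_j)\le\prod\|G_j(X_j)\|_\Lambda$ for non-negative $G_j$ and jointly Gaussian centred vectors $X_j$ whose covariance matrix is at most $\Lambda$ times its block diagonal part. For $f_j$ supported in $I_j$, Lemma \ref{cov}(i) gives
\[
\Bigl\|\sum f_j\Bigr\|^2\le C\sum_{i,j}(1+|i-j|)^{-\beta}\|f_i\|\|f_j\|\le C\nu^{1-(\beta\wedge1)}\sum\|f_j\|^2 .
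\]
So the condition holds for any finite set of variables. Martingale convergence gives the general case.
\end{proof}

Next we identify independent components which can be removed from $w$. If $H>1/2$, we call every set $\cS\subset\Z$ {\it admissible}. If $H<1/2$, we call $\cS$ admissible if, for some $T\ge1$, its diameter is at most $T$ and its points are at least $T^{1-2H}$ apart. In both cases, $r$ consecutive integers contain an evenly spaced admissible set with at least $cr^{2H_*}$ points.

Fix a smooth function $\chi:\R\to[0,1]$, supported in $(1/3,2/3)$ and equal to $1$ on $[2/5,3/5]$. Given $M>0$ and independent fBms $w^{(j)}$, put $\chi_j(s)=\chi(s/M-j)$ and
\begin{equation}\label{Xi}
\Xi^j_s=\int_{-\infty}^s\chi_j\,dw^{(j)}\quad(H>\tfrac12),\qquad
\Xi^j_s=\chi_j(s)\bigl(w^{(j)}_s-w^{(j)}_{jM}\bigr)\quad(H<\tfrac12).
\end{equation}

\begin{lm}\label{split}
{\rm(i)} For a finite family $e$ in $\cC$ there is $C$ such that, for all admissible $\cS$,
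\[
Q_{\cS}(f):=\sum_{k\in\cS}\sum_j\Bigl(\int_0^1f(k+s)\cdot de_j(s)\Bigr)^2\le C\|f\|^2 .
\]
{\rm(ii)} $\sum_{j\in\Z}\E[\Xi^j(f)^2]\le C\|f\|^2$, with $C$ independent of $M$.
\end{lm}

\begin{proof}
(i) By (\ref{dual}) it suffices to show $\|\psi\|_*^2\le C\sum a_{kj}^2$ for finite sums $\psi=\sum a_{kj}\dot e_j(\cdot-k)$. If $H>1/2$, this follows from $|\xi|^{2H-1}\le1+\xi^2$. If $H<1/2$, then $\|\psi\|_*^2=c\iint\psi(s)\cdot\psi(s')|s-s'|^{-2H}dsds'$. The claim follows from Schur's test, because $\sum_{1\le i\le T^{2H}}(iT^{1-2H})^{-2H}\le C$.

(ii) By scaling we take $M=1$. Let $H>1/2$. Parseval's identity in $j$ and the Cauchy--Schwarz inequality give
\[
\sum_j|\widehat{\chi_jf}(\xi)|^2\le C\int|\hat f(\xi')|^2|\hat\chi(\xi-\xi')|\,d\xi' .
\]
Integrate this against $|\xi|^{1-2H}$ and use $\int|\hat\chi(\xi-\xi')||\xi|^{1-2H}d\xi\le C(1+|\xi'|)^{1-2H}$.

Let $H<1/2$. Then $\|f\|^2=c\iint|f(s)-f(s')|^2|s-s'|^{-\beta}dsds'$. The variable $\Xi^0(f)=w^{(0)}(\chi f)+\int\chi'f\cdot w^{(0)}ds$ is unchanged when a constant is subtracted from $f$ on $[0,1]$, so we may suppose $\int_0^1f=0$. Its variance is at most $C\|\chi f\|^2+C\int_0^1|f|^2$. Both terms are bounded by a multiple of the above double integral restricted to $[0,1]^2$. Now sum over the unit intervals.
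\end{proof}

\section{Renewal construction of the solution}

Fix $e$ as in Lemma \ref{minor}, multiplied by a small constant so that $Q_{\cS}(f)\le\frac12\|f\|^2$ for all admissible $\cS$. Given $\cS$, let $U$ be the continuous centred Gaussian process with
\[
\E[U(f)^2]=\|f\|^2-Q_{\cS}(f).
\]
Call $[k,k+1]$ the $k$th {\it block}, and extend $e_j$ by constants outside $[0,1]$. If the $\eta_k$ are independent standard Gaussian vectors, independent of $U$, then
\begin{equation}\label{wU}
w=U+\sum_{k\in\cS}\eta_ke(\cdot-k)
\end{equation}
is an fBm. (Such identities always refer to increments.) Covariances between different blocks are the same for $U$ as for $w$.

By (R3) and continuity of translation, the piecewise linear approximations of $U$ on the $k$th block converge to a rough path $U^k\in\Omega$. For $k\in\cS$ its law does not depend on $k$ or $\cS$, and the lift of $w$ on this block is $U^k+\eta_ke$. Since $O$ is invariant and open,
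\begin{equation}\label{supp}
\PP(U^k\in O)=\PP(w|_{[0,1]}\in O)>0 .
\end{equation}
As $\Omega$ is separable, there is an open set $O_0$ with $\PP(U^k\in O_0)>0$ on which (\ref{doe}) holds with a fixed $\delta_0$.

We now generate the $\eta_k$ in a way that depends on the solution. Let $\zeta_k$ $(k\in\cS)$ be independent standard Gaussian variables, independent of $U$. From $\zeta_k$ we produce four independent objects: a coin with success probability $\delta_0$, a uniform point $x_k\in[0,1)^n$, a uniform point $b_k\in\{0,1\}^n$, and a spare uniform variable. Call $k\in\cS$ a {\it renewal} if $U^k\in O_0$ and the coin succeeds.

Start a solution at an integer time, or at any time before $\cS$. Outside the blocks of $\cS$ it is driven by $U$. At $k\in\cS$, given $x=\{y_k\}$, we first sample the end point $Y=\Phi(x,U^k+\eta_ke)$. At a renewal we put $Y=x_k+b_k$. Otherwise we use the spare variable to sample $Y$ from the residual law in (\ref{doe}), or from the full law if $U^k\notin O_0$. We then use the spare variable to sample $\eta_k$ from its conditional law given $Y$, and put $y_{k+1}=y_k-x+Y$.

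Given $U$ and the earlier $\zeta$'s, $\eta_k$ is standard Gaussian. Hence (\ref{wU}) is an fBm and $y$ is the solution driven by it. Solutions with different initial data have different $\eta$'s. However, {\it after a common renewal they have the same fractional part and the same increments.}

Apply Lemma \ref{dec} to $G_k=\exp(-{\bf1}_{\{k\text{ is a renewal}\}}/\Lambda)$ and use Markov's inequality. For any $\nu$ points of $\cS$ we get
\begin{equation}\label{count}
\PP(\text{fewer than }c\nu\text{ of them are renewals})\le\exp(-c\nu^{\beta\wedge1}).
\end{equation}
For $\nu\ge cr^{2H_*}$ the right side is at most $e^{-cr^\gamma}$.

Let $v_r(u)=\E[y^u_{r+1}-y^u_r]$ for the solution starting from $0$ at time $0$.

\begin{pr}\label{stat}
{\rm(i)} The law of $(\{y_t\},(w_{t+s}-w_t)_{s\ge0})$ converges in total variation, with error at most $Ce^{-ct^\gamma}$, to a limit independent of $a$. The limit law of $\{y_t\}$ dominates a positive multiple of Lebesgue measure. The velocity $v(u)$ exists and equals $\lim_rv_r(u)$.

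\noindent{\rm(ii)} Each $v_r$ is entire. Its homogeneous Taylor terms $P_{q,r}$ $(q\ge0)$ converge to polynomials $P_q$ with error $O(r^{-\infty})$. If $H>1/2$, then $v(\cdot)$ is real analytic and the $P_q$ are its Taylor terms at $0$.
\end{pr}

\begin{proof}
(i) The law in question is that of a solution started at time $-t$ and observed from time $0$. Take $r=\lfloor t\rfloor$ and an admissible $\cS\subset[-r,0)$ with $cr^{2H_*}$ points. Any two solutions started no later than $-r$ have the same fractional part at time $0$, except with probability $e^{-cr^\gamma}$, and afterwards both are driven by $U$. This gives the convergence, and with it the existence of $v$. Changing $V_0$ gives $v(u)$. For the lower bound take $\cS=\{-1\}$: at a renewal, $\{y_0\}=x_{-1}$ is uniform.

(ii) Put $\lambda_s=s$. Replacing $U$ by $U+u\lambda$ in the construction produces $y^u$. Consider the Gaussian space spanned by $U$ and the $\zeta$'s on an interval of length at most $r+2$. By (\ref{loc}), this shift is a Cameron--Martin shift. It is represented by an element $g_u$, linear in $u$, with $\E[g_u^2]\le C|u|^2r^\beta$. For a square integrable functional $F$ with chaos kernels $f_q$,
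\begin{equation}\label{cm}
\E[F(U+u\lambda,\zeta)]=\E\bigl[F\,e^{g_u-\E[g_u^2]/2}\bigr]=\sum_{q\ge0}\la f_q,g_u^{\otimes q}\ra .
\end{equation}
So $v_r$ is entire. Let $F$ be the difference of the increments over $[0,1]$ of the solutions started at times $-r-1$ and $-r$, coupled as in (i). Then $\|F\|_2\le Ce^{-cr^\gamma}$, and hence
\[
|v_{r+1}(u)-v_r(u)|\le C\exp(-cr^\gamma+C|u|^2r^\beta)\qquad(u\in{\bf C}^d).
\]
Cauchy's estimate on $|u|\le r^{-\beta/2}$ proves the convergence of $P_{q,r}$. If $H>1/2$, then $\gamma=\beta$ and $v_r$ converges uniformly on a fixed complex ball. Changing $V_0$ gives analyticity near every $u$.
\end{proof}

The limit in (i) defines a stationary solution on the torus, which we extend to all real times. We write $\bar y$ for its lift to $\R^n$. If $H>1/2$, we realize $\bar y$ with $\cS=\Z$, computing $\{\bar y_k\}$ from the last renewal before $k$. It is then a functional of the stationary Gaussian system $(U,\zeta)$, which is mixing by Lemma \ref{cov}(i).

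\section{Expansion of the solution and convergence in law}

We use the following notation.
\begin{itemize}
\item If $H>1/2$, let $\Delta_k=U_{k+1}-U_k$. Let $\cF_k$ be generated by the increments of $U$ before time $k$ and by $\zeta_l$, $l<k$.
\item If $H<1/2$, let $\Delta_k=w_{k+1}-w_k$. Let $\cF_k$ be generated by the increments of $w$ and by $\{\bar y\}$ up to time $k$. Put $m=1$ and $s_1(t)=t^H$.
\end{itemize}
In both cases define a centred stationary sequence $R_k$ by
\begin{equation}\label{exp}
\bar y_{k+1}-\bar y_k=v+\sum_{q=1}^m\wick{P_q(\Delta_k)}+R_k .
\end{equation}

\begin{lm}\label{proj}
There is $\delta>0$ such that, for all $p\ge2$ and $k\ge1$,
\[
\|\E[R_k|\cF_0]\|_p\le C_p\,k^{-1/2-\delta}\quad(H>\tfrac12),\qquad
\|\E[R_k|\cF_0]\|_p\le C_p\,k^{-1-\delta}\quad(H<\tfrac12).
\]
If $H>1/2$ and $P$ is homogeneous of degree $1\le q\le m$, then $\sum_{k\in\Z}|\E[R_k\,\wick{P(\Delta_0)}]|<\infty$. The stationary solution, together with its noise, is mixing under the unit shift.
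\end{lm}

\begin{proof}
Let $k$ be large, $r=\lceil k^\ve\rceil$ with $\ve$ small, and $I=[k-r,k+1]$. If $H>1/2$ we keep $\cS=\Z$. If $H<1/2$, we replace $\bar y$ by a solution started at a negative time and realize it with an admissible $\cS\subset[k-r,k)$ of size $cr^{2H}$. The bounds will not depend on the starting time, so they pass to the limit by Proposition \ref{stat}(i).

In both cases $\Delta_k$ is an increment of $U$, and $\cF_0$ is generated by the past of $(U,\zeta)$. Let $F$ be the increment over the $k$th block of the solution started from $0$ at time $k-r$. By (\ref{count}) and Proposition \ref{stat}(ii), $R_k$ differs by $O(k^{-\infty})$ in every $L^p$ from
\[
G=F-\sum_{q=0}^m\wick{P_{q,r}(\Delta_k)} .
\]
This is a functional of $(U,\zeta)$ on $I$, bounded in $L^2$. Since $\E[F(U+u\lambda,\zeta)]=v_r(u)$, formula (\ref{cm}) shows that its kernels satisfy $\la f_q,g_u^{\otimes q}\ra=0$ for all $u$ and all $q\le m$.

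Let $T$ be the projection from the Gaussian space of $I$ onto that of the past. By Lemma \ref{cov}(ii), $T=T_0+T_1$, where
\[
\|T_0\|\le C(r/k)^{1-H},\qquad\|T_1\|\le C(r/k)^{2-H},
\]
and $T_0$ vanishes on the orthogonal complement of $\{g_u\}$. By polarization, $T_0^{\otimes q}f_q=0$ for $q\le m$. Thus $\|T^{\otimes q}f_q\|\le C(r/k)^{2-H}\|f_q\|$ for these $q$. For $q>m$ we use $\|T\|^q$. Summing with the help of hypercontractivity, we get
\[
\|\E[G|\cF_0]\|_p\le C_p(r/k)^{2-H}+C_p(r/k)^{(m+1)(1-H)} .
\]
The exponent $(m+1)(1-H)$ exceeds $1/2$ if $H>1/2$, and exceeds $1$ if $H<1/2$. This proves the first claim.

In the second claim only the $q$th chaos of $G$ matters. The covariance is therefore $O((r/|k|)^{2-H})$, which is summable for small $\ve$. This holds for both signs of $k$, because Lemma \ref{cov}(ii) applies to either half-line. Finally, replace $F$ by any bounded functional of the solution and the noise on $[k,k+l]$, with $l$ fixed, and subtract only its mean. Since $\|T\|\to0$, we obtain mixing.
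\end{proof}

We recall the following results for a centred, adapted, stationary ergodic sequence in $L^p$, $p\ge2$. Suppose that $\sum_NN^{-3/2}\|\E[\sum_{k<N}R_k|\cF_0]\|_p<\infty$, where sums start at $k=0$. Then there is a martingale $\cM$ with stationary ergodic square integrable increments such that
\begin{equation}\label{mw}
\Bigl\|\sum_{k<N}R_k-\cM_N\Bigr\|_2=o(\sqrt N),\qquad\Bigl\|\sum_{k<N}R_k\Bigr\|_p\le C_p\sqrt N .
\end{equation}
See \cite{mw} for the first statement and \cite{puw} for the second. If $\sum_k\|\E[R_k|\cF_0]\|_2<\infty$, the first norm is bounded, by Gordin's coboundary decomposition. By Lemma \ref{proj}, (\ref{mw}) holds for all $p$, and Gordin's condition holds when $H<1/2$.

\begin{pr}\label{weak}
The variables $Z_t=D_t^{-1}(y_t-a-vt)$, $t\ge1$, are bounded in every $L^p$, uniformly in $a$. As $N\to\infty$, the process $D_N^{-1}(y_{Nt}-a-vNt)$ converges in law in $C([0,\infty),\R^n)$, uniformly in $a$. If $H<1/2$, the limit is a centred Gaussian process. If $H>1/2$, it is
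$\sum_{q\beta<1}\Pi_q\int_0^t\wick{P_q(\dot w_s)}ds$ plus an independent Brownian motion in the kernel of $\sum_{q\beta<1}\Pi_q$.
\end{pr}

\begin{proof}
By Proposition \ref{stat}(i), after time $N^{1/8}$ the increments of $y$ can be coupled to those of $\bar y$, except with probability $O(N^{-\infty})$. The initial piece is negligible. So we may work with $\bar y$.

The covariance of $\Delta$ and hypercontractivity give $\|\sum_{k<N}\wick{P_q(\Delta_k)}\|_p\le C_ps_q(N)$. If $H>1/2$, then $\Pi_{q'}P_q=0$ whenever $q\le m$ and $q<q'\le\infty$. If $H<1/2$, we have (\ref{flat}) in the flat directions. In either case (\ref{exp}) and (\ref{mw}) yield the moment bound. Since $\|D_N^{-1}D_t\|\le(t/N)^{H_*}$ for $1\le t\le N$, tightness follows from Kolmogorov's criterion and (R2). It remains to identify the finite-dimensional limits.

Let $H<1/2$, and let $B$ be the Mandelbrot--Van Ness Brownian motion, whose increments generate the same filtration as those of $w$. Its increments after time $k$ are independent of $\cF_k$. Indeed, this is true for solutions started at a finite time, and it passes to the limit because the law of $w$ is fixed. By the martingale central limit theorem, $N^{-1/2}(\cM_{N\cdot},B_{N\cdot})$ tends to a Brownian motion on every bounded interval of $\R$. The variable $N^{-H}w_{Nt}$ is a fixed Wiener integral of $N^{-1/2}B_{N\cdot}$. So it has a jointly Gaussian limit with $N^{-1/2}\cM_{N\cdot}$, and the claim follows from (\ref{flat}) and (\ref{exp}).

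Let $H>1/2$. Consider the three processes
\[
N^{-1/2}\cM_{Nt},\qquad N^{-H}U_{Nt},\qquad s_q(N)^{-1}\sum_{k<Nt}\wick{P_q(\Delta_k)}\quad(\text{only if }q\beta=1).
\]
Each chaos component of $\cM$ is a martingale with stationary ergodic increments, hence is asymptotically Brownian. By orthogonality, we may discard the high components with a uniformly small error. The covariance of the third process converges to a Brownian one. With $\varrho(k)=(1+|k|)^{-\beta}$, the squared norm of the $j$th contraction $(0<j<q)$ of its kernel is at most
\[
\frac{CN}{(N\log N)^2}\sum_{|k|\le Nt}\varrho(k)^q\sum_{|k|\le Nt}\varrho(k)^j\sum_{|k|\le Nt}\varrho(k)^{q-j}=O\Bigl(\frac1{\log N}\Bigr).
\]
So it is asymptotically Gaussian, by the fourth moment theorem \cite[Theorem 5.2.7]{np}. The cross-covariances of the three processes tend to zero, by the second claim of Lemma \ref{proj} and (\ref{mw}). The Peccati--Tudor theorem \cite[Theorem 6.2.3]{np} says that multiple Wiener integrals with converging covariances, each asymptotically Gaussian, are jointly so. Hence the three processes have independent Gaussian limits.

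Finally let $q\beta<1$. Given $U$, the differences $\wick{P_q(w_{k+1}-w_k)}-\wick{P_q(\Delta_k)}$ are independent and centred, so their sum is $O(\sqrt N)=o(s_q(N))$. By (\ref{herm}) and self-similarity, the normalized $q$th Wick sum is therefore approximated in $L^2$, uniformly for large $N$, by a fixed Riemann sum formed with $N^{-H}U_{N\cdot}$. This gives the joint limit.
\end{proof}

\section{Directions of zero diffusivity}

In this section $H<1/2$. Put $\Sigma=\E[\cM_1\cM_1^*]$. By (\ref{exp}) and (\ref{mw}), the covariance matrix of $N^{-1/2}(\bar y_N-\bar y_0)$ converges to $\Sigma$.

\begin{pr}\label{nondeg}
If $\Sigma\ell=0$, then $\ell$ is flat.
\end{pr}

\begin{proof}
Define $\mu\in\R^d$ by $\mu\cdot u=\ell\cdot P_1(u)$. Since $\ell\cdot\cM=0$, Gordin's decomposition and Proposition \ref{stat}(i) give
\begin{equation}\label{bdd}
\sup_N{\rm Var}\bigl(\ell\cdot(y_{2N}-y_N)-\mu\cdot(w_{2N}-w_N)\bigr)<\infty .
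\end{equation}
Call $x$ {\it rigid} if, for $h\in\cC$ regular at $x$, the number $\ell\cdot\Phi(x,h)-\mu\cdot h_1$ depends only on $\{\Phi(x,h)\}$. We first show that a rigid point exists.

Suppose not. For a finite family $e$ in $\cC$, let $O$ now be the set of $\omega$ with the following property. For every $x\in[0,1]^n$, the map $\eta\mapsto\Phi(x,\omega+\eta e)$ has two regular points whose images are congruent modulo $\Z^n$, but at which
\[
\Theta(\eta)=\ell\cdot\Phi(x,\omega+\eta e)-\mu\cdot(\eta e)_1
\]
takes different values. By (R4) and compactness, $O$ is open and $e$ can be chosen with $0\in O$. It is invariant under translations by $\eta e$. For standard Gaussian $\eta$ and $\omega\in O$, (R4) also gives
\begin{equation*}
\end{equation*}
\[
Q(x,\omega):=\E\bigl[{\rm Var}\bigl(\Theta(\eta)\,\big|\,\{\Phi(x,\omega+\eta e)\}\bigr)\bigr]\ge c>0,
\]
uniformly in $x\in[0,1]^n$ and locally uniformly in $\omega$.

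Use the splitting (\ref{wU}) with a small multiple of this family and with an admissible $\cS\subset[N,2N)$ of size $cN^{2H}$. As in (\ref{supp}), $\PP(U^k\in O)>0$. Given $U$, the sequence $(\{y_k\})$ is a Markov chain. So, given $U$ and all the $\{y_k\}$, the block increments of $\ell\cdot y-\mu\cdot w$ are independent. The variance in (\ref{bdd}) is therefore at least $\sum_{k\in\cS}\E[Q(\{y_k\},U^k)]\ge cN^{2H}$, a contradiction.

Let $x$ be rigid. By Lemma \ref{chow}, the formula $f(\Phi(x,h))=\mu\cdot h_1$, for regular $h$, defines a function $f$ on $\R^n$. It is smooth by the implicit function theorem, and $f(x')-\ell\cdot x'$ is periodic. Differentiating the formula and using (\ref{der}), we get
\[
df(y_1)\,J_1J_s^{-1}V_i(y_s)=\mu_i\qquad(0\le s\le1,\ 1\le i\le d).
\]
At $s=1$ this reads $V_if(y_1)=\mu_i$. Since $\dot h=0$ near $s=1$, differentiation in $s$ gives $[V_0,V_i]f(y_1)=0$. The point $y_1$ is arbitrary, so $V_i(V_0f)=0$ for all $i\ge1$. By (A), $V_0f$ is constant.
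\end{proof}

\section{Long time asymptotics of the kernel}

Put $\varphi_t(\theta)=\E[e^{i\theta\cdot y_t}]$. The estimates in this section are uniform in $a$ and in $t\ge1$.

\subsection{High frequencies}

\begin{pr}\label{high}
For every $k$ we have $|\varphi_t(\theta)|\le C_k(1+|\theta|)^{-k}$.
\end{pr}

\begin{proof}
Let $O',e',\kappa$ be as in Lemma \ref{micro}. Take a small ball $O''$ in $O'$ and a smooth probability density $\psi$, positive at $0$ and with small support. Set
\[
\phi(\omega)=\int{\bf1}_{O''}(\omega+\eta e')\psi(\eta)\,d\eta .
\]
Then $\phi>0$ on $O''$. For each $\omega$, the function $\eta\mapsto\phi(\omega+\eta e')$ is smooth with uniformly bounded derivatives, and has compact support in $\{\eta\mid\omega+\eta e'\in O'\}$.

Let $|\theta|$ be large, $\tau=|\theta|^{-1/(4\kappa)}$ and $\nu=\lfloor\tau^{-1/2}\rfloor$. Let $I_1,\ldots,I_\nu$ be consecutive intervals of length $\tau$, the last ending at $t$. Let $\omega^j\in\Omega$ be $\tau^{-H}w$ on $I_j$, reparametrized to $[0,1]$. Write
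\[
1=\sum_{j=1}^\nu\phi(\omega^j)\prod_{l<j}(1-\phi(\omega^l))+\prod_{l=1}^\nu(1-\phi(\omega^l)).
\]
By (R3) and Lemma \ref{dec}, the last product has expectation $O(|\theta|^{-\infty})$. In the $j$th term, insert the indicator that the rough path norm of $w$ between the end of $I_j$ and $t$ is at most $1$. This interval has length at most $\tau^{1/2}$, so the error is again $O(|\theta|^{-\infty})$.

By (\ref{dual}), the copies of $e'$ rescaled to $I_j$ are Cameron--Martin paths of the two-sided fBm. Their Gram matrix does not depend on $\tau$ or $j$. Projecting onto them, we write $w$ as the sum of a process $w'$ and an independent combination of these paths. The coefficients $\eta$ have a fixed Gaussian density ${\mathfrak n}$. Outside $I_j$, the increments of $w$ and $w'$ agree. Given $w'$, the contribution of the $j$th term is therefore a number in $[0,1]$ times
\[
\int\exp\bigl\{i\theta\cdot\Psi(\Phi^\tau(x,\omega'+\eta e'))\bigr\}\,\phi(\omega'+\eta e')\,{\mathfrak n}(\eta)\,d\eta .
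\]
Here $x$ is the position at the start of $I_j$, $\Psi$ is the flow from the end of $I_j$ to $t$, and $x,\omega',\Psi$ depend only on $w'$.

Divide the phase by $|\theta|$. By (R1) and Lemma \ref{micro}, on the support of the integrand its derivatives are bounded and its gradient has length at least $c\tau^\kappa$. After $k$ integrations by parts the integral is at most $C_k(|\theta|\tau^{2\kappa})^{-k}=C_k|\theta|^{-k/2}$. Now sum over $j$.
\end{proof}

\subsection{Intermediate frequencies}

The next estimate is the key to both theorems.

\begin{pr}\label{mid}
For every $k$, all $z\in\Z^n$ and all $\vt\in[-4,4]^n$,
\[
|\varphi_t(2\pi z+\vt)|\le C_k(1+|D_t\vt|)^{-k}.
\]
\end{pr}

\begin{proof}
Put $K=|D_t\vt|\le Ct$. We may assume that $K$, and hence $t$, is large. If $H>1/2$, take $\cS=\Z$. If $H<1/2$, let $\cS$ consist of the multiples of $\lceil t^{1-2H}\rceil$ in $[0,t-1]$.

\medskip\noindent{\it Step 1: coin tosses.}
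Condition on everything except the $b_k$ at the renewals in $[0,t-1]$. Fractional parts at integer times do not depend on these variables, so $y_t$ is a constant plus their sum. Each of them contributes a factor of modulus $\prod_i|\cos(\vt_i/2)|\le1-c|\vt|^2$. By (\ref{count}),
\[
|\varphi_t(2\pi z+\vt)|\le\exp(-ct^{2H_*}|\vt|^2)+\exp(-ct^\gamma).
\]
Fix $0<\delta<H_*-1/4$. The last bound proves the claim unless
\begin{equation}\label{small}
t^{H_*}|\vt|\le K^\delta,
\end{equation}
which we assume from now on.

\medskip\noindent{\it Step 2: choice of the window length.}
Fix norms on the spaces of polynomials, and set
\[
\sigma_s=\sum_{q=1}^ms_q(s)\,|\vt\cdot P_q|\quad(H>\tfrac12),\qquad
\sigma_s=s^{1/2}|\vt-\Pi_\flat\vt|\quad(H<\tfrac12).
\]
For $s\ge1$ we have
\begin{equation}\label{Dsig}
|D_s\vt|\le C(\sigma_s+s^{H_*}|\vt|).
\end{equation}
This is clear if $H<1/2$. If $H>1/2$, the map $\ell\mapsto\ell\cdot P_q$ is injective on the range of $\Pi_q$ and vanishes on $N_q$. So $|\Pi_q\vt|\le C|\vt\cdot P_q|+C\sum_{q'<q}|\Pi_{q'}\vt|$, and (\ref{Dsig}) follows by induction on $q$.

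By (\ref{small}) and (\ref{Dsig}), $\sigma_t\ge cK$. Let $\ve_0>0$ be a small constant, to be fixed in Step 3. Let $M$ be the least positive multiple of $3$ with $\sigma_M\ge\ve_0$. From (\ref{small}) we get
\begin{equation}\label{Mlow}
M\ge ct^{1/2-\delta}\quad(H>\tfrac12),\qquad M\ge ct^{2H-2\delta}\quad(H<\tfrac12).
\end{equation}
Since $\sigma_s$ increases and $\sigma_s/s$ decreases, we have $\sigma_M\le2\ve_0$ and $t/M\ge\sigma_t/\sigma_M\ge cK$. Consequently
\begin{equation}\label{negl}
M^{H_*}|\vt|\le CK^{\delta-H_*}=o(1).
\end{equation}
Here and below, $o(\cdot)$ refers to $K\to\infty$ with $\ve_0$ fixed.

\medskip\noindent{\it Step 3: conditional independence of the windows.}
Let $I_j=[jM,(j+1)M]$ for $0\le j<\nu=\lfloor t/M\rfloor$. By Lemma \ref{split}(ii), for a fixed small $\ve$ we can write
\[
U=U'+\ve\sum_{j<\nu}\Xi^j,
\]
with independent Gaussian summands and $\E[U'(f)^2]\ge\frac14\|f\|^2$. Let ${\mathcal G}$ be generated by $U'$ and by the $\zeta_k$ whose blocks do not lie in the middle third of a window. Let $A$ be the event that both outer thirds of every window contain a renewal. Then $A\in{\mathcal G}$. Also $\PP(A^c)=O(t^{-\infty})$, by (\ref{count}) and (\ref{Mlow}); for $H<1/2$ note that $2H-2\delta>1/2>1-2H$.

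Let $S^j$ be the increment over $I_j$ of the solution started from $0$ at time $jM$. On $A$, the renewals in the last thirds make all the $\{y_{jM}\}$, as well as $\{y_t\}$, measurable with respect to ${\mathcal G}$. The renewals in the first thirds then show that $y_t-\sum_jS^j$ is ${\mathcal G}$-measurable on $A$. Given ${\mathcal G}$, the $S^j$ are independent. Hence
\begin{equation}\label{prod}
|\varphi_t(2\pi z+\vt)|\le\PP(A^c)+\E\Bigl[\prod_jG_j\Bigr],\qquad G_j=\bigl|\E[e^{i\vt\cdot S^j}|{\mathcal G}]\bigr| .
\end{equation}
The variable $G_j$ depends only on $U'$ and $\zeta$ in $I_j$.

Fix $j$ and write $S=S^j$. A tilde will denote the result of resampling $\Xi^j$ and the $\zeta_k$ of the middle third. Then $\E[G_j^2]=\E[\cos\vt\cdot(S-\tilde S)]$. By Proposition \ref{weak}, (\ref{Dsig}) and (\ref{negl}), we have $\|\vt\cdot(S-\tilde S)\|_4\le C\sigma_M+o(1)$. In Steps 4 and 5 we prove
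\begin{equation}\label{low}
\|\vt\cdot(S-\tilde S)\|_2\ge c\,\sigma_M-o(1).
\end{equation}
The constants in these two bounds do not depend on $\ve_0$. Since $\cos x\le1-x^2/2+x^4/24$, we can fix $\ve_0$ so that $\E[G_j]\le1-c\ve_0^2$ for all large $K$. As $\nu\ge cK$, Lemma \ref{dec} then bounds the product in (\ref{prod}) by $\exp(-cK^{\beta\wedge1})$, which proves the proposition.

\medskip\noindent{\it Step 4: proof of (\ref{low}) for $H>1/2$.}
Put $X=\sum_{q=1}^m\sum_k\wick{\vt\cdot P_q(\Delta_k)}$, where $k$ runs over the blocks of $I_j$. The solution defining $S$ joins $\bar y$ at its first renewal. So (\ref{exp}), (\ref{mw}) and (\ref{negl}) give $\vt\cdot(S-\tilde S)=X-\tilde X+o(1)$ in $L^2$. Since $X$ is centred and $\Xi^j$ is independent of ${\mathcal G}$,
\[
\tfrac12\|X-\tilde X\|_2^2=\|X-\E[X|{\mathcal G}]\|_2^2\ge\|\E[X|\Xi^j]\|_2^2
=\sum_{q=1}^m\ve^{2q}\Bigl\|\sum_k\wick{\vt\cdot P_q(\Xi^j_{k+1}-\Xi^j_k)}\Bigr\|_2^2 .
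\]
The covariance of the $k$th and $l$th increments of $\Xi^j$ is a non-negative multiple of the identity. The multiple is at least $c(1+|k-l|)^{-\beta}$ if $\chi_j=1$ on both blocks. So the right side is at least $c\sum_qs_q(M)^2|\vt\cdot P_q|^2\ge c\sigma_M^2$.

\medskip\noindent{\it Step 5: proof of (\ref{low}) for $H<1/2$.}
By (\ref{flat}) and (\ref{negl}), the component $\Pi_\flat\vt$ contributes $o(1)$. So it suffices to show $\|\ell\cdot(S-\tilde S)\|_2\ge c\sqrt M$ for unit vectors $\ell\perp E_\flat$.

Let $r=\lceil t^{1/2}\rceil$, so that $r=o(M)$. Cut $I_j$ into consecutive pieces of integer lengths between $r$ and $2r$. Start a solution from $0$ at the beginning of the $(l-1)$th piece, or of the first piece if $l=1$. Let $Y_l$ be the centred increment of $\ell\cdot y$ over the $l$th piece for this solution. Every piece contains a renewal with probability $1-O(t^{-\infty})$. Hence $\ell\cdot(S-\E S)=\sum_lY_l+O(t^{-\infty})$ in $L^2$.

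The variable $Y_l$ depends on $(U,\zeta)$ in at most two pieces, and $\|Y_l\|_2\le C\sqrt r$. Between disjoint pieces, the covariance of $U$ is that of $w$. The cross-covariance of $U$ and $\tilde U$ is that of $w$ minus that of $\ve\Xi^j$. By (\ref{Xi}), the kernel $\partial_s\partial_{s'}\E[\Xi^j_s\otimes\Xi^j_{s'}]$ satisfies the hypothesis of Lemma \ref{cov}(i), uniformly in $M$. The bound by maximal correlation therefore gives
\begin{equation}\label{YY}
|\E[Y_lY_{l'}]|+|\E[Y_l\tilde Y_{l'}]|\le Cr(1+|l-l'|)^{-\beta}.
\end{equation}

Let ${\mathcal L}$ be the interval of indices $l$ whose two pieces lie in $[(j+\frac25)M,(j+\frac35)M]$, where $\chi_j=1$. Put $X=\sum_{l\in{\mathcal L}}Y_l$. By Propositions \ref{stat}(i) and \ref{nondeg}, $cM\le\E[X^2]\le CM$. For $f$ supported in that interval, $\E[\Xi^j(f)^2]=\|f\|^2$, and so $\E[U'(f)^2]\le(1-\ve^2)\E[U(f)^2]$. The $\zeta_k$ on which $X$ depends are independent of ${\mathcal G}$. Thus
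\[
\E[X\tilde X]=\|\E[X|{\mathcal G}]\|_2^2\le(1-\ve^2)\E[X^2].
\]
The sum of (\ref{YY}) over $l\in{\mathcal L}$ and $l'\notin{\mathcal L}$ is $O(r(M/r)^{2H})=o(M)$. It follows that
\[
\E\bigl[\ell\cdot(S-\tilde S)\,(X-\tilde X)\bigr]\ge2\ve^2\E[X^2]-o(M)\ge cM .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Proof of the main theorems}

Let $Z$ be the limit in law of $Z_t$ given by Proposition \ref{weak}. Put $\hat g(\xi)=\E[e^{i\xi\cdot Z}]$ and $\rho_z=\E[e^{2\pi iz\cdot\bar y_0}]$.

\begin{lm}\label{indep}
For fixed $z\in\Z^n$ and $\xi\in\R^n$ we have $\E[e^{2\pi iz\cdot y_t+i\xi\cdot Z_t}]\to\rho_z\,\hat g(\xi)$ as $t\to\infty$, uniformly in $a$.
\end{lm}

\begin{proof}
As before we may replace $y_t$ by $\bar y_t$, and $Z_t$ by $\bar Z_t=D_t^{-1}(\bar y_t-\bar y_0-vt)$. A time shift by a fixed integer $k$ changes $\bar Z_t$ by $o(1)$ in $L^2$. So, by stationarity, we may replace $e^{2\pi iz\cdot\bar y_t}$ by $e^{2\pi iz\cdot\bar y_{t-k}}$, and then by the average of these over $0\le k<L$. By the ergodic theorem this average is close to $\rho_z$ in $L^2$ for large $L$, uniformly in $t$.
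\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Choose $\phi\in C_c^\infty((-4,4)^n)$ with $\sum_z\phi(\theta-2\pi z)=1$. Then $\phi(0)=1$. Set
\[
\psi_{t,z}(\xi)=\phi(D_t^{-1}\xi)\,\E[e^{2\pi iz\cdot y_t+i\xi\cdot Z_t}] .
\]
With $x=D_t^{-1}(a'-a-vt)$, Fourier inversion reads
\begin{equation}\label{inv}
\det D_t\cdot p(t,a,a')=\sum_{z\in\Z^n}e^{-2\pi iz\cdot a'}\frac1{(2\pi)^n}\int\psi_{t,z}(\xi)\,e^{-i\xi\cdot x}d\xi .
\end{equation}
The geometric mean of the bounds in Propositions \ref{high} and \ref{mid} gives $|\psi_{t,z}(\xi)|\le C_k(1+|z|+|\xi|)^{-k}$ for every $k$. All $\xi$-derivatives of $\psi_{t,z}$ are uniformly bounded, by the moment bounds for $Z_t$. Interpolating on unit balls, we see that they satisfy the same decay estimate.

Together with Lemma \ref{indep}, this shows that $\psi_{t,z}\to\rho_z\hat g$ in the Schwartz space. The convergence is uniform in $a$, and each seminorm of the difference tends to zero even after summation against any polynomial in $z$. In particular, $Z$ has a Schwartz density $g$, and $\{\bar y_0\}$ has the smooth density $\rho(a')=\sum_z\rho_ze^{-2\pi iz\cdot a'}$. Since $\|D_t^{-1}\|\le1$, (\ref{main}) follows from (\ref{inv}).

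By Proposition \ref{stat}(i), $\rho$ is strictly positive. The form of $Z$ is given by Proposition \ref{weak}. Its Gaussian part is non-degenerate because $Z$ has a density.
\end{proof}

\section{Examples and comparison}

We first describe the scales in several cases where they can be computed.

\begin{pr}
{\rm(i)} If at some point the brackets of length at least two of $V_0,\ldots,V_d$ span $\R^n$, then $E_\flat=\{0\}$. So for $H<1/2$ the kernel decays like $t^{-n/2}$.

\noindent{\rm(ii)} For $dy=dw+V_0(y)dt$, a vector $\ell$ is flat if and only if $\ell\cdot V_0$ is constant.

\noindent{\rm(iii)} If all the $V_i$ are divergence free, then $\rho=1$ and $v(u)=\bar V_0+\sum u_i\bar V_i$, where a bar denotes the mean over a period. So for $H>1/2$ the profile is Gaussian and $\det D_t=t^{bH+(n-b)/2}$, where $b$ is the rank of $(\bar V_1,\ldots,\bar V_d)$.
\end{pr}

\begin{proof}
(i) If all $V_if$ are constant, every such bracket annihilates $f$. So $df=0$ at the given point, the constants vanish, and $f$ is constant by (A). In (ii), $f$ must be affine. In (iii) the flow preserves Lebesgue measure on the torus. This gives $\rho=1$ and $\int_{[0,1]^n}(y_t(a)-a)\,da=\sum\bar V_iw^i_t+\bar V_0t$, first for smooth paths and then by continuity.
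\end{proof}

The shear flow $dy^1=dw^1$, $dy^2=dw^2+\psi(y^1)dt$, with $\psi$ periodic and non-constant, is the setting of \cite{knr}. By (ii) and (iii), its kernel has scales $(t^H,t^{1/2})$ if $H<1/2$ and $(t^H,t^H)$ if $H>1/2$. Thus, for $H>1/4$, the diffusive limit of \cite{knr} holds at the level of the density and all its derivatives. The method of \cite{knr} also covers $H\le1/4$, which ours does not.

A hypoelliptic example is $V_0=0$, $V_1=\partial_3$, $V_2=\cos(2\pi x_3)\partial_1+\sin(2\pi x_3)\partial_2$. The brackets span $\partial_1$ and $\partial_2$ everywhere, so $E_\flat$ is the third axis. With (iii), this gives $p(t,a,a)\sim c\,t^{-1-H}$ on both sides of $H=1/2$.

Finally, the non-Gaussian case of Theorem \ref{thm2} does occur.

\begin{pr}
For every $H>3/4$ there are periodic vector fields on $\R^3$ satisfying {\bf (A)} for which $\Pi_2\ne0$.
\end{pr}

\begin{proof}
Let $u+\psi(u)$ be the velocity of the scalar equation $dy=dw+(u+L\sin2\pi y)dt$. The function $\psi$ is analytic and bounded by $L$, and $\psi(0)=0$ by symmetry. We claim that $\psi(1)\ne0$ for large $L$.

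For $u=1$ the drift is at most $1-L/2$ on each barrier $[j+\frac7{12},j+\frac{11}{12}]$, $j\in\Z$. An upward crossing of a barrier needs an increment of $w$ of size $1/3$. So in one block $\lceil y_k-\frac34\rceil$ increases by at most $2+(3\|w|_{[k,k+1]}\|)^{1/\alpha}$. It does not increase at all if $w_s-w_{s'}\le\frac1{12}+(\frac L2-2)(s-s')$ for all $s'<s$ in the block, since then $y_s-y_{s'}\le\frac1{12}-(s-s')$ as long as $y$ stays in a barrier. The probability of this event tends to $1$ as $L\to\infty$. Hence the velocity is less than $1$ for large $L$, as claimed.

A bounded non-constant function is not affine, so $\psi''(u_0)\ne0$ for some $u_0$. Consider
\begin{align*}
dy^1&=dw^1+(u_0+L\sin2\pi y^1)\,dt,\qquad dy^3=dw^3,\\
dy^2&=-\psi'(u_0)\,dw^1+L\sin(2\pi y^1)\,dt+\cos(2\pi y^3)\,dw^2 .
\end{align*}
Condition (A) holds. Under any constant force $u$, the integral of the last term has bounded mean. So the second component of $v(u)$ is $\psi(u_0+u_1)-\psi'(u_0)u_1$. Its linear term vanishes and its quadratic term does not. Thus $N_1\ne N_2$, and $y^2$ has a Rosenblatt limit at the scale $t^{2H-1}$.
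\end{proof}

\end{document}
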